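\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Short Proof of the Dichotomy for Exact Bayesian Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of \citet{Liu2026}: if $\mathsf{P}\neq\mathsf{PP}$, then Bayes-optimal choice from circuit-generated signals is tractable exactly when some action is best in all states. The proof starts from an action that is optimal under the prior and varies the likelihood of a single state. One linear identity then gives an explicit threshold for the optimal choice, and comparing a likelihood ratio with this threshold decides majority satisfiability. No rationalizability result, general-position argument, or calibration of posteriors is needed. The argument also extends the theorem from rational to arbitrary real priors and utilities.

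\vspace{1ex}
\noindent\textbf{Keywords:} Bayesian decision theory, computational complexity, likelihood ratio, majority satisfiability
\end{abstract}

\section{Introduction}

A decision maker may be able to simulate the source of her information and still be unable to say how likely a given observation is. What she needs in the end, however, is only an action. In which decision problems can she find an optimal one efficiently?

\citet{Liu2026} answers this question for a fixed finite decision problem whose signals come from a randomized circuit given as input. If one action is best in all states, she can take it and disregard the signal. In every other problem, an efficient optimal rule would imply $\mathsf{P}=\mathsf{PP}$. The work lies in covering all payoff tables, including those in which many actions tie. Liu handles this geometrically. His proof finds a generic segment of beliefs that crosses a single decision boundary, and then builds an experiment whose posterior moves linearly along that segment.

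We prove the same result (Theorem~\ref{thm:main} and Corollary~\ref{cor:two}) without either construction. Take an action $d$ that is optimal under the prior. If $d$ is not dominant, some actions beat it in some state $\theta^\star$. Consider evidence that multiplies the odds of $\theta^\star$ by $x$ and leaves the relative weights of the other states alone. The decision maker takes one of those better actions when $x$ is above an explicit threshold, and takes none of them when $x$ is below it. We never ask \emph{which} of them she takes, so ties among them are harmless. It remains to make $x$ proportional to the number of satisfying assignments of a formula.

The complete proof takes about a page and appears in Appendix~\ref{app:proofs}. Proposition~\ref{prop:real}, which the proof does not use, removes the assumption that the prior and the utilities are rational.

\paragraph{Related Literature.}

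The model, the theorem, and its two-signal corollary are due to \citet{Liu2026}, whose proof is the only earlier one we know. We keep his plan of reducing from majority satisfiability with a two-signal sampler and one call to the decision rule. Like him, we use parity to stay off the decision boundary. Our contribution is the way the boundary is found and the simpler sampler that results. Liu also studies approximately optimal choice, which we do not revisit.

Our tools are classical. Threshold rules in a likelihood ratio are basic to statistical decision theory \citep{KarlinRubin1956}. Our formula for the threshold is the minimum-ratio test of parametric linear programming \citep{GassSaaty1955}, which measures how far an objective can move before a given solution stops being optimal. Encoding a formula in a probability is the standard route to hardness of inference \citep{Cooper1990,Roth1996}, and \citet{LittmanEtAl1998} prove $\mathsf{PP}$-completeness for comparing the success probability of a plan with a threshold. The proof does not invoke any result of these papers.

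\section{Model}

We use the setting and notation of \citet{Liu2026}. An \emph{environment} consists of a finite set of states $\Theta$, a finite set of actions $A$, a rational prior $\mu_0$ with $\mu_0(\theta)>0$ for all $\theta$, and a utility function $u:A\times\Theta\to\mathbb{Q}_{>0}$. The environment is not part of the input.

A \emph{sampler} is a Boolean circuit $q$ that maps a state $\theta$ and a string $R$ of independent fair bits to a signal $q(\theta;R)$. Write $\langle q\rangle$ for its gate list and $q(s\mid\theta)=\Pr_R[q(\theta;R)=s]$. A signal is \emph{supported} if it has positive probability in some state. After a supported signal $s$, the posterior expected utility of $a$ equals
\[
W_a(q,s)=\sum_{\theta\in\Theta}\mu_0(\theta)\,q(s\mid\theta)\,u(a,\theta)
\]
up to a positive factor that does not depend on $a$.

An \emph{exact Bayes selector} is a map $\alpha$ that assigns to each pair $(\langle q\rangle,s)$ an action maximizing $W_a(q,s)$. It may break ties in any way. It is \emph{polynomial-time} if a deterministic algorithm computes it in time polynomial in the length of that pair.

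\section{Exact Bayesian Selectors}

Call an action $d$ \emph{dominant} if $u(d,\theta)\geq u(a,\theta)$ for all $a$ and $\theta$, and let $D(u)$ be the set of such actions.

\begin{theorem}[{\citealp[Theorem~1]{Liu2026}}]
\label{thm:main}
Assume $\mathsf{P}\neq\mathsf{PP}$. An environment admits a polynomial-time exact Bayes selector if and only if $D(u)\neq\emptyset$.
\end{theorem}

We rely on one outside fact, which Liu's proof also uses. The problem \textsc{Majsat} asks whether a Boolean formula in $n\geq1$ variables has more than $2^{n-1}$ satisfying assignments. It is $\mathsf{PP}$-complete \citep{Simon1975,Gill1977}, so a polynomial-time algorithm for it would give $\mathsf{P}=\mathsf{PP}$.

\begin{proof}[Proof Overview]
A dominant action gives a constant selector. If there is none, let $d$ be optimal under the prior, and choose a state $\theta^\star$ in which the set $B$ of actions strictly better than $d$ is nonempty. Let $c_a$ be the prior expected cost of switching from $d$ to $a$, and let $g_a$ be the prior-weighted gain from that switch in state $\theta^\star$. After a signal that is $x$ times as likely in $\theta^\star$ as in each other state, the advantage of $a$ over $d$ is proportional to
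\[
(x-1)g_a-c_a .
\]
Hence the optimal actions lie outside $B$ when $x$ is below $t=1+\min_{a\in B}c_a/g_a$, and inside $B$ when $x$ is above $t$. From a formula with $n$ variables and $N$ satisfying assignments, we build a sampler with $x=t\cdot 2N/(2^n+1)$. The selected action then belongs to $B$ exactly when $N>2^{n-1}$.
\end{proof}

The formula affects the signal in only one state, and the signal is a single bit. The proof therefore also gives Liu's refinement of the theorem.

\begin{corollary}[{\citealp[Corollary~1]{Liu2026}}]
\label{cor:two}
If $\mathsf{P}\neq\mathsf{PP}$ and $D(u)=\emptyset$, then no polynomial-time algorithm selects a Bayes-optimal action on all samplers with at most two supported signals.
\end{corollary}

\section{Discussions}

\subsection{Comparison with the original proof}

The proof in \citet[Appendix~A]{Liu2026} has three steps, each with a construction that is unnecessary here.

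The first step uses a rationalizability result and generic rational perturbations to obtain a segment of beliefs that meets the indifference hyperplanes one at a time. It then shortens the segment until a unique payoff vector is optimal on each half. We test membership in a set of actions, so we need no uniqueness and hence no general position. Our threshold is given by a formula that is visibly rational.

The second step calibrates $2|\Theta|$ likelihoods so that the probability of the target signal is constant and the posterior is affine in the acceptance probability of a circuit. We never compute a posterior. Only the ratio of two seed counts matters.

The third step pads the formula and places it in a four-branch circuit whose acceptance probability cannot be $1/2$. We use the formula unchanged, and the constant $2^n+1$ in one of the seed counts excludes equality.

One might hope for a still quicker argument that restricts attention to two states with no common optimal action. Such a pair need not exist. Let $\Theta=A=\{1,2,3\}$ with a uniform prior, and let $u(a,\theta)$ be $1$ if $a=\theta$ and $2$ otherwise. No action is dominant, yet any two states share an optimal action. Our construction takes $d=1$, $\theta^\star=1$, $B=\{2,3\}$, and $t=1$. Actions $2$ and $3$ have different payoff vectors and tie for every $x$, so this line of beliefs is far from generic. The proof applies to it unchanged.

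\subsection{Real priors and utilities}

Rationality serves only to write $t$ as a fraction. For a formula in $n$ variables it is enough to know $n+O(1)$ bits of $t$, and the selector itself can be made to reveal them.

\begin{proposition}
\label{prop:real}
Theorem~\ref{thm:main} and Corollary~\ref{cor:two} hold for every real full-support prior and every $u:A\times\Theta\to\mathbb{R}$.
\end{proposition}

The entries of $\mu_0$ and $u$ need not be computable. The reduction now makes $n+O(1)$ calls to the selector instead of one.

\section{Conclusions}

Without a dominant action, enough evidence for one suitable state overturns the action that was optimal under the prior. An exact selector must detect whether that much evidence has arrived, and for circuit-generated signals this requires deciding a majority. This observation accounts for the dichotomy in every finite environment.

\appendix
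\section{Omitted Proofs}
\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}]
A dominant action maximizes every term of $W_a(q,s)$, so always returning it is an exact Bayes selector. Now let $D(u)=\emptyset$, which forces $|\Theta|\geq2$. Let $\alpha$ be a polynomial-time algorithm that is exact at the supported signals of samplers with one output bit. We use it to decide \textsc{Majsat}.

\medskip
\noindent\textbf{Step 1: Find the threshold.}

Let $d$ maximize $\sum_\theta\mu_0(\theta)u(d,\theta)$. Since $d$ is not dominant, some action is strictly better than $d$ in some state $\theta^\star$. For $a\in A$, put
\[
c_a=\sum_{\theta\in\Theta}\mu_0(\theta)\bigl[u(d,\theta)-u(a,\theta)\bigr]\geq0,
\qquad
g_a=\mu_0(\theta^\star)\bigl[u(a,\theta^\star)-u(d,\theta^\star)\bigr].
\]
The set $B=\{a:g_a>0\}$ is nonempty, so we may define
\[
t=1+\min_{a\in B}\frac{c_a}{g_a}\geq1 .
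\]
Suppose a signal $s$ has probability $\lambda>0$ in each state other than $\theta^\star$, and probability $x\lambda$ in $\theta^\star$. Then $s$ is supported, and
\[
W_a(q,s)-W_d(q,s)=\lambda\bigl[(x-1)g_a-c_a\bigr].
\]
If $x<t$, this is negative for every $a\in B$, so no action in $B$ is optimal. If $x>t$, it is positive for an action attaining the minimum in the definition of $t$. It is also nonpositive for every $a\notin B$, because $x>1$ and $g_a\leq0\leq c_a$. So no action outside $B$ is optimal. Thus
\begin{equation}
\label{eq:threshold}
x<t\ \Longrightarrow\ \alpha(\langle q\rangle,s)\notin B,
\qquad
x>t\ \Longrightarrow\ \alpha(\langle q\rangle,s)\in B.
\end{equation}

\medskip
\noindent\textbf{Step 2: Encode the formula.}

Since the environment is rational, $t=k/\ell$ for integers $k\geq\ell\geq1$. Let $\psi$ be a formula with $n\geq1$ variables and $N$ satisfying assignments. Take a seed of $n+\lceil\log_2(2k)\rceil$ fair bits, read it as a nonnegative integer $R$, and let $X$ be its last $n$ bits. Define
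\[
q(\theta;R)=
\begin{cases}
\mathbf{1}\{R<2k\cdot2^n\text{ and }\psi(X)=1\}, & \theta=\theta^\star,\\
\mathbf{1}\{R<\ell(2^n+1)\}, & \theta\neq\theta^\star.
\end{cases}
\]
Neither cutoff exceeds the number of seeds, and each value of $X$ occurs for exactly $2k$ seeds below $2k\cdot2^n$. So the signal $1$ is produced by $2kN$ seeds in state $\theta^\star$, and by $\ell(2^n+1)$ seeds in each other state. Step~1 applies to this signal with
\begin{equation}
\label{eq:ratio}
x=\frac{k}{\ell}\cdot\frac{2N}{2^n+1}.
\end{equation}
If $N\leq2^{n-1}$, then $x<t$. If $N>2^{n-1}$, then $2N\geq2^n+2$ and $x>t$. By \eqref{eq:threshold},
\[
\psi\in\textsc{Majsat}
\quad\Longleftrightarrow\quad
\alpha(\langle q\rangle,1)\in B .
\]
The objects $\theta^\star$, $B$, $k$, and $\ell$ depend only on the environment. The circuit $q$ consists of a copy of $\psi$, two integer comparisons, and a test of whether $\theta=\theta^\star$, so it can be written down in polynomial time. Hence $\textsc{Majsat}\in\mathsf{P}$, contrary to $\mathsf{P}\neq\mathsf{PP}$.
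\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
The case $D(u)\neq\emptyset$ and Step~1 above use neither the rationality of the environment nor the positivity of $u$. Keep their notation, and fix an integer $C>t$. Given $\psi$ in $n$ variables, set $\eta=1/(2^n+1)$.

For a rational $y=k/\ell\geq1$, consider the sampler with $\lceil\log_2(2k)\rceil$ seed bits that outputs $\mathbf{1}\{R<k\}$ in state $\theta^\star$ and $\mathbf{1}\{R<\ell\}$ elsewhere. Its signal $1$ has $x=y$. By \eqref{eq:threshold}, an answer of $\alpha$ in $B$ shows that $t\leq y$, and an answer outside $B$ shows that $t\geq y$. We can therefore bisect $[1,C]$, always keeping a closed interval that contains $t$. After $n+O(1)$ calls we have a rational $r\geq1$ with $O(n)$ bits and $|r-t|<\eta$.

Build the sampler of Step~2 with $k/\ell=r$. This still takes polynomial time. By \eqref{eq:ratio},
\[
\begin{aligned}
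N>2^{n-1}&\ \Longrightarrow\ x\geq r(1+\eta)\geq r+\eta>t,\\
N\leq2^{n-1}&\ \Longrightarrow\ x\leq r(1-\eta)\leq r-\eta<t.
\end{aligned}
\]
One more call to $\alpha$ decides \textsc{Majsat}. The algorithm needs only the finite data $\theta^\star$, $B$, and $C$, and every sampler it uses has one output bit.
\end{proof}

\end{document}
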